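\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Stability of the strong density boundary layer]{A Short Proof of the Stability of the Strong Density Boundary Layer for the Navier--Stokes--Poisson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ju, Luo and Xu justified the combined quasi-neutral and inviscid limit of the Navier--Stokes--Poisson system in a half-space, with Navier slip and a prescribed wall potential. They proved that the boundary layer expansion of order $K>6$ has an error $O(\epsilon^{K-5})$ in $H^3$. We give a short proof of this theorem without conormal derivatives. After a rescaling by $\epsilon^{3/2}$, a damping estimate bounds the $H^3$ norm of the error by its $L^2$ norm, which is controlled by the relative entropy. The proof applies to $K\ge4$ and to $H^3$ data, on the whole time interval of the expansion.
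\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous plasma near a wall when the Debye length and the viscosity are both small. The ions have density $\rho^\epsilon$, velocity $u^\epsilon$ and constant temperature $\theta=T^i>0$. The electrons are massless, with density $e^{-\phi^\epsilon}$, where $\phi^\epsilon$ is the potential. For $x=(y,x_3)\in\Omega=\mathbb R^2\times\mathbb R_+$ the equations are
\begin{equation}\label{NSP}
\left\{\begin{aligned}
&\partial_t\rho^\epsilon+\dv(\rho^\epsilon u^\epsilon)=0,\\
&\rho^\epsilon(\partial_tu^\epsilon+u^\epsilon\cdot\nabla u^\epsilon)+\theta\nabla\rho^\epsilon=\rho^\epsilon\nabla\phi^\epsilon+\epsilon^2Lu^\epsilon,\\
&\epsilon^2\Delta\phi^\epsilon+e^{-\phi^\epsilon}=\rho^\epsilon,
\end{aligned}\right.
\end{equation}
where $L=\mu\Delta+(\mu+\nu)\nabla\dv$, $\mu>0$ and $\mu+\nu>0$. Writing $u_y=(u_1,u_2)$, we impose
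\begin{equation}\label{BC}
u^\epsilon_3=0,\qquad \partial_3u^\epsilon_y=u^\epsilon_y,\qquad\phi^\epsilon=\phi_b(y)\qquad\text{on }\partial\Omega,
\end{equation}
with $\phi_b\in C_c^\infty(\mathbb R^2)$. The formal limit as $\epsilon\to0$ is the isothermal Euler system
\begin{equation}\label{Euler}
\partial_t\rho^0+\dv(\rho^0u^0)=0,\qquad \partial_tu^0+u^0\cdot\nabla u^0+(\theta+1)\nabla\ln\rho^0=0,\qquad u^0_3|_{\partial\Omega}=0,
\end{equation}
with $\phi^0=-\ln\rho^0$. The last two conditions in \eqref{BC} are lost in the limit. This produces layers of width $\epsilon$, of amplitude $O(1)$ in the density and the potential and $O(\epsilon)$ in the velocity.

G\'erard-Varet, Han-Kwan and Rousset \cite{GHR1,GHR2} constructed the strong density layer for the Euler--Poisson system and proved its stability. For \eqref{NSP}--\eqref{BC}, Ju and Xu \cite{JX} constructed approximate solutions of every order and proved their linear stability. Nonlinear stability is the main theorem of Ju, Luo and Xu \cite{JLX}. Their proof, the only one we know of, begins with an $L^2$ estimate and conormal estimates up to order three. It then recovers the normal and mixed derivatives in fifteen further propositions.

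Our aim is a simpler proof. We use the special structure of the layer and of the electric force only in the $L^2$ estimate. All derivatives are then controlled by one $H^1$ energy inequality, used twice, and one damped transport equation. In that part of the proof the layer and the force are lower-order terms, and normal and tangential derivatives are estimated together.

The tools are known. The $L^2$ estimate is a modulated energy argument in the sense of Brenier \cite{Br}; see \cite{HK} for massless electrons. Our treatment of its electric term follows \cite{GHR1,JLX}, and a nonlinear modulated energy is already discussed in \cite{GHR1}. The use of the material derivative and the effective viscous flux is due to Hoff \cite{H1,H2}. The damping of density derivatives goes back to Matsumura and Nishida \cite{MN} and is used for $\partial_3\rho$ in \cite{JLX}. We correct the vorticity to make its boundary condition homogeneous, as in \cite{CMR,MR,JLX}. Bounding a high norm by the $L^2$ norm through a damping inequality is familiar from the stability theory of viscous shocks and noncharacteristic layers \cite{MZ,NZ}. What we add is the scale $\epsilon^{3/2}$, and a damping inequality at that scale which is uniform in $\epsilon$ up to the slip boundary.

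For related limits, see \cite{CG} for the Euler--Poisson system without boundary and \cite{DFN} for weak solutions with a Neumann condition on the potential. Uniform conormal estimates for the inviscid limit with Navier slip are proved in \cite{MR,WXY}, and in \cite{LW} for a Navier--Stokes--Poisson system with fixed Debye length.

We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\Omega)$ and $H^k(\Omega)$, and $\int$ for the integral over $\Omega$. In a symbol such as $L^2H^4$ the first space refers to time. The positive constants $c,C$ do not depend on $\epsilon$, and $[A,B]=AB-BA$.

\section{Main results}

\subsection{Approximation solutions}
The theorem is about the following expansion, constructed in \cite{JX} and recalled in \cite[Proposition 2.1]{JLX}.

\begin{prop}[Ju and Xu]\label{approx}
Let $m\ge3$ and $K\ge1$ be integers, and let $\tilde\rho$ be smooth with a positive lower bound. Consider compatible data for \eqref{Euler}, away from vacuum, with $(\rho_0^0-\tilde\rho,u_0^0)\in H^{m+2K+3}$. There are $T^*>0$, independent of $\epsilon$, and a smooth approximate solution of \eqref{NSP}--\eqref{BC} on $[0,T^*]$,
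\[
(\rho_a,u_a,\phi_a)=\sum_{i=0}^K\epsilon^i\Big((\rho^i,u^i,\phi^i)(t,x)+(\Upsilon^i,U^i,\Phi^i)\big(t,y,\tfrac{x_3}\epsilon\big)\Big).
\]
Here $(\rho^0,u^0)$ solves \eqref{Euler} and keeps the regularity of its data, and the other interior terms lie in $C([0,T^*];H^{m+3})$. The layer profiles and their derivatives decay exponentially in the last variable, and $U^0=0$. The error $(\rho,u,\phi)=(\rho^\epsilon-\rho_a,u^\epsilon-u_a,\phi^\epsilon-\phi_a)$ satisfies, with $n=\rho_a+\rho$ and $v=u_a+u$,
\begin{equation}\label{err}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u_a+nu)=\epsilon^KR_\rho,\\
&\partial_tu+v\cdot\nabla u+u\cdot\nabla u_a+\theta\nabla\ln\frac n{\rho_a}
=\nabla\phi+\frac{\epsilon^2}nLu-\frac{\epsilon^2\rho}{n\rho_a}Lu_a+\epsilon^KR_u,\\
&\epsilon^2\Delta\phi=\rho-e^{-\phi_a}(e^{-\phi}-1)+\epsilon^{K+1}R_\phi.
\end{aligned}\right.
\end{equation}
The last terms are the residuals of the expansion; in particular $\epsilon^KR_\rho=-\partial_t\rho_a-\dv(\rho_au_a)$. They satisfy
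\begin{equation}\label{res}
\sup_{[0,T^*]}\|\partial_x^\alpha(R_\rho,R_u,R_\phi)\|\le C\epsilon^{-\alpha_3},\qquad|\alpha|\le3.
\end{equation}
\end{prop}

Apart from \eqref{res}, we use only the following properties of the expansion. By construction $\rho_a\ge c$, and $u_{a,3}=0$ on $\partial\Omega$. Since $U^0=0$, for $j\le1$ and $2j+|\alpha|\le4$ we have
\begin{equation}\label{A1}
|\partial_t^j\partial_x^\alpha(\rho_a,\phi_a)|\le C\epsilon^{-|\alpha|},\qquad
|\partial_t^j\partial_x^\alpha u_a|\le C(1+\epsilon^{1-|\alpha|}).
\end{equation}
Finally,
\begin{equation}\label{A2}
|u_a\cdot\nabla\phi_a|\le C,\qquad \|\partial_t(R_u,R_\phi)\|\le C\epsilon^{-1}.
\end{equation}
The first bound holds because $|\nabla_y\phi_a|\le C$, $|u_{a,3}|\le C\min(1,x_3)$ and $|\partial_3\phi_a|\le C+C\epsilon^{-1}e^{-cx_3/\epsilon}$.

\begin{rmk}
The second bound in \eqref{A2} is not displayed in \cite[Proposition 2.1]{JLX}, although time derivatives of the residuals, up to order four, are used in the proof given there. It follows from \eqref{res} and the smoothness of the profiles in $t$. Indeed, $\epsilon^K(R_u,R_\phi)$ is $O(\epsilon^K)$ in $C([0,T^*];L^2)$, and it is $O(\epsilon^{-1})$ in $C^{K+1}([0,T^*];L^2)$ because the expansion has no fast time variable. By interpolation in $t$, its time derivative is $O(\epsilon^{K-1})$.
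\end{rmk}

\subsection{Main Theorem}
We solve \eqref{err} with
\begin{equation}\label{data}
(\rho,u)|_{t=0}=\epsilon^{K+1}(\rho_0,u_0),\qquad u_3=0,\quad\partial_3u_y=u_y,\quad\phi=0\quad\text{on }\partial\Omega.
\end{equation}
Only the first compatibility conditions are needed. We call the data \emph{compatible} if the initial velocity satisfies the boundary conditions and the initial value of $\partial_tu_3$, computed from \eqref{err}, vanishes on $\partial\Omega$.

\begin{thm}\label{main}
In the setting of Proposition \ref{approx}, let $K\ge4$. Assume that the data \eqref{data} are compatible and that $(\rho_0,u_0)$ is bounded in $H^3(\Omega)$ independently of $\epsilon$. Then, for all small $\epsilon$, problem \eqref{err}, \eqref{data} has a solution on $[0,T^*]$, and
\begin{equation}\label{goal}
\sup_{[0,T^*]}\|(\rho,u,\phi,\epsilon\nabla\phi)\|\le C\epsilon^K,\qquad
\sup_{[0,T^*]}\|(\rho,u,\phi,\epsilon\nabla\phi)\|_3\le C\epsilon^{K-5}.
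\end{equation}
It is the only solution in $L^\infty H^3$ with $\inf(\rho_a+\rho)>0$.
\end{thm}

The main theorem of \cite{JLX} asserts existence, uniqueness and the second estimate in \eqref{goal}, for $K>6$ and $H^6$ data, on some interval independent of $\epsilon$. It is therefore contained in Theorem \ref{main}. Since $\|\psi\|_{L^\infty}^2\le C\|\psi\|\|\psi\|_3$, the error is $O(\epsilon^{K-5/2})$ in $L^\infty$. We thus also recover the rates of \cite{JLX}, uniformly on $[0,T^*]$:
\begin{gather*}
\|(\rho^\epsilon-\rho^0-\Upsilon^0,\ u^\epsilon-u^0,\ \phi^\epsilon-\phi^0-\Phi^0)\|_{L^\infty}+\|u^\epsilon-u^0\|\le C\epsilon,\\
\|(\rho^\epsilon-\rho^0,\ \phi^\epsilon-\phi^0)\|\le C\epsilon^{1/2}.
\end{gather*}

The proof is suggested by comparing two rates. If all cancellations are ignored, the layer and the electric force act on the error as terms of order zero and size $\epsilon^{-1}$. Viscosity damps a wave of frequency $\lambda\le\epsilon^{-2}$ at the rate $\epsilon^2\lambda^2$. Hence the damping dominates when $\lambda\gg\epsilon^{-3/2}$, while lower frequencies are controlled by the $L^2$ norm. We therefore take $\epsilon^{3/2}$ as the unit of length and time. In these units we bound the $H^3$ norm by $\epsilon^{-1/2}$ times the $L^2$ bound. Returning to the original units gives the exponent $K-\frac92-\frac12=K-5$.

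\section{Proof of the main theorem}

Subsections 3.1 and 3.2 contain the rescaling and the standard elliptic and local theory. The $L^2$ estimate is proved in Subsection 3.3, and the damping estimate in Subsections 3.4 and 3.5.

\subsection{Preliminaries}
Set
\[
h=\epsilon^{1/2},\qquad\delta=\epsilon^Kh^{-9/2}\le h^{7/2},\qquad\kappa=2\mu+\nu .
\]
Replace every function $\psi(t,x)$ by $\psi(h^3t,h^3x)$, keeping its name. We stay in these variables until the last lines of the proof, and $h$ is always taken small. The time interval is now $[0,T^*h^{-3}]$. Put
\[
D=\partial_t+v\cdot\nabla,\qquad\sigma=\ln(n/\rho_a),\qquad b=e^{-\phi_a},\qquad\Psi(s)=s-1+e^{-s},
\]
and $(r_\rho,r_u,r_\phi)=\epsilon^K(h^3R_\rho,h^3R_u,h^2R_\phi)$. The first equation of \eqref{err} has the equivalent forms
\begin{equation}\label{mass}
\partial_t\rho+\dv(\rho u_a+nu)=r_\rho,\qquad Dn+n\dv v=0,\qquad\rho_aD\sigma+\dv(\rho_au)=r_\rho.
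\end{equation}
The other equations and the boundary conditions become
\begin{gather}
Du+\theta\nabla\sigma=\frac hnLu+\nabla\phi+S,\qquad S=-u\cdot\nabla u_a+\frac{h(e^{-\sigma}-1)}{\rho_a}Lu_a+r_u,\label{mom}\\
\rho=h^{-2}\Delta\phi-b\Psi'(\phi)-r_\phi,\label{poi}\\
u_3=0,\qquad\partial_3u_y=h^3u_y,\qquad\phi=0\qquad\text{on }\partial\Omega.\label{bc}
\end{gather}
The functions $\rho_a^{\pm1}$, $b^{\pm1}$ and $u_a$ are bounded, and \eqref{res}--\eqref{A2} give
\begin{equation}\label{coef}
\begin{gathered}
\|\nabla(\rho_a,\phi_a)\|_{W^{3,\infty}}\le Ch,\\
\|\nabla u_a\|_{W^{3,\infty}}+\|\partial_t(\rho_a,u_a,\phi_a)\|_{W^{2,\infty}}+\|u_a\cdot\nabla\phi_a\|_{L^\infty}\le Ch^3,\\
\|(r_\rho,r_u,hr_\phi)\|_3+\|\partial_t(r_u,r_\phi)\|\le Ch^3\delta.
\end{gathered}
\end{equation}
Since $\rho=\rho_a(e^\sigma-1)$, the norms $\|\rho\|_k$ and $\|\sigma\|_k$, $k\le3$, are comparable when either function is small in $H^3$. In particular
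\begin{equation}\label{init}
\|(\sigma,u)(0)\|_3\le C\delta .
\end{equation}

Call a vector field $z$ \emph{tangent} if $z_3=0$ on $\partial\Omega$, and \emph{normal} if $z_y=0$ on $\partial\Omega$. If $\xi\in H^1$ is normal, then for all $z,p\in H^1$
\begin{equation}\label{ibp}
\int z\cdot\curl\xi=\int\xi\cdot\curl z,\qquad\int\nabla p\cdot\curl\xi=0.
\end{equation}

\begin{lem}\label{hodge}
Let $k\ge0$, and let $\xi\in H^{k+1}$ be normal.
\begin{enumerate}
\item[(i)] If $z\in H^{k+1}$ is tangent or normal, then $\|\nabla z\|_k\le C(\|\dv z\|_k+\|\curl z\|_k)$.
\item[(ii)] If $p\in H^{k+1}$, then $\|\nabla p\|_k+\|\curl\xi\|_k\le C\|\nabla p+\curl\xi\|_k$.
\item[(iii)] If $z\in H^{k+2}$ is tangent, then
\[
\|z\|_{k+2}\le C\big(\|\kappa\nabla\dv z-\mu\curl\xi\|_k+\|\xi-\curl z\|_{k+1}+\|z\|_1\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $k=0$, extend the components that vanish on $\partial\Omega$ oddly and the others evenly, and use Plancherel's theorem. Tangential derivatives preserve the boundary conditions, and $\partial_3z$ is a linear combination of $\dv z$, $\curl z$ and $\nabla_yz$. The general case follows by induction on the number of normal derivatives.

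(ii) The case $k=0$ is the orthogonality in \eqref{ibp}. For $k\ge1$, apply (i) to the field $\curl\xi$. It is tangent and divergence free, and it has the same curl as $\nabla p+\curl\xi$.

(iii) By (ii), the right side bounds $\nabla\dv z$ and $\curl\xi$ in $H^k$. It also bounds $\dv\xi=\dv(\xi-\curl z)$ in $H^k$. Apply (i) first to $\xi$ and then to $z$.
\end{proof}

\begin{lem}\label{pot}
If $\|\sigma\|_3\le2h$, then \eqref{poi} has a unique solution $\phi\in H^2\cap H^1_0$, and
\begin{align*}
\|\phi\|+h^{-1}\|\nabla\phi\|_{k+1}&\le C(\|\sigma\|_k+\delta),\qquad k=0,1,2,\\
\|\partial_t\phi\|+h^{-1}\|\nabla\partial_t\phi\|&\le C(\|\partial_t\sigma\|+\|\sigma\|+\delta).
\end{align*}
\end{lem}

\begin{proof}
Let $P=-h^{-2}\Delta+b$ with the Dirichlet condition. The energy estimate gives $\|\psi\|+h^{-1}\|\nabla\psi\|\le C\|P\psi\|$. Lemma \ref{hodge}(i), applied to $\nabla\psi$, gives $\|\nabla^2\psi\|_k\le Ch^2(\|P\psi\|_k+\|\psi\|_k)$. Hence
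\[
\|\psi\|+h^{-1}\|\nabla\psi\|_{k+1}\le C\|P\psi\|_k,\qquad k=0,1,2.
\]
Equation \eqref{poi} reads $P\phi=b\Psi(\phi)-\rho-r_\phi$. As $\Psi$ vanishes to second order at $0$, it is solved by contraction in a ball $\|\phi\|_2\le Ch$. There $\|\Psi(\phi)\|_k\le Ch\|\phi\|_k$, and the first estimate follows. The solution is unique because $\Psi'$ is increasing. The second estimate is the energy estimate for
\[
(-h^{-2}\Delta+be^{-\phi})\partial_t\phi=-\partial_t\rho-\Psi'(\phi)\partial_tb-\partial_tr_\phi.\qedhere
\]
\end{proof}

\subsection{Local well-posedness and a priori assumption}
Local existence for fixed $h$ is routine. We include the argument to fix the regularity of the solution and the continuation criterion.

\begin{lem}\label{local}
There is $\tau=\tau(h)>0$ such that compatible data at a time $t_0$, with $\|(\sigma,u)(t_0)\|_3\le h$, give a solution of \eqref{mass}--\eqref{bc} on $[t_0,t_0+\tau]\cap[0,T^*h^{-3}]$ with
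\begin{equation}\label{class}
(\sigma,u)\in CH^3,\qquad u\in L^2H^4\cap H^1H^2\cap H^2L^2\cap C^1H^1.
\end{equation}
Any solution with the same data and with $(\sigma,u,\phi)\in L^\infty H^3$ agrees with it for $t$ near $t_0$.
\end{lem}

\begin{proof}
In this proof constants may depend on $h$, but not on $\tau\le1$. Let $a=h/n(t_0)$. With the boundary conditions \eqref{bc}, $-aL$ is the nonnegative self-adjoint operator in $L^2(a^{-1}dx)$ associated with the form
\begin{equation}\label{form}
\mu\|\nabla z\|^2+(\mu+\nu)\|\dv z\|^2+\mu h^3\|z\|_{L^2(\partial\Omega)}^2
\end{equation}
on tangent $H^1$ fields. Consider $\partial_tu-aLu=G$. The standard parabolic estimate for $u$ and for $\partial_tu$, together with elliptic regularity, gives
\begin{align*}
\|u\|_{\mathcal Y}&:=\|u\|_{L^\infty H^1\cap L^2H^2}+\|\partial_tu\|_{L^2L^2}\le C\big(\|u(t_0)\|_1+\|G\|_{L^2L^2}\big),\\
\|u\|_{\mathcal X}&:=\|u\|_{L^\infty H^3\cap L^2H^4}+\|\partial_tu\|_{\mathcal Y}\le C\big(\|u(t_0)\|_3+\|G(t_0)\|_1+\|G\|_{L^2H^2\cap H^1L^2}\big),
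\end{align*}
provided that $u(t_0)$ satisfies \eqref{bc} and, for the second line, that $aLu(t_0)+G(t_0)$ is tangent.

Let $B$ be the set of $\bar u$ with the given initial value and boundary conditions and with $\|\bar u\|_{\mathcal X}\le R$. By weak compactness, $B$ is complete for $\|\cdot\|_{\mathcal Y}$. Given $\bar u\in B$, solve the last equation of \eqref{mass}, with $\bar u$ in place of $u$, along the characteristics, which do not cross $\partial\Omega$. The transport estimates give $\sigma\in CH^3$, with $\|\sigma\|_3\le2h$ and $\|\partial_t\sigma\|_2\le C_R$ if $\tau$ is small. Take $\phi$ from Lemma \ref{pot}, evaluate $n,v,S$ at $(\sigma,\bar u)$, and let $u$ solve the linear problem with
\[
G=(h/n-a)L\bar u-v\cdot\nabla\bar u-\theta\nabla\sigma+\nabla\phi+S.
\]
The value $G(t_0)\in H^2$ depends only on the data, and $aLu(t_0)+G(t_0)$ is tangent by compatibility. Multiplication by $h/n-a$ has norm at most $C_R\tau$ on $L^2$ and on $H^2$. The terms of $G$ and $\partial_tG$ without this factor are bounded by $C_R$ in $L^\infty H^2$ and $L^\infty L^2$, respectively. Thus $\|u\|_{\mathcal X}\le C+C_R\tau^{1/2}$. Choose $R$ large and then $\tau$ small. Then $\bar u\mapsto u$ maps $B$ into itself, and $B$ is nonempty since it contains the solution for $G\equiv G(t_0)$.

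For two elements of $B$, the $H^1$ transport estimate and the monotonicity of $\Psi'$ give
\[
\|(\sigma_1-\sigma_2,\phi_1-\phi_2)\|_{L^\infty H^1}\le C_R\tau^{1/2}\|\bar u_1-\bar u_2\|_{\mathcal Y}.
\]
The same bound follows for $\|G_1-G_2\|_{L^2L^2}$, so the map is a contraction for small $\tau$. These difference estimates use only $L^\infty H^3$ bounds, so they also prove the uniqueness statement.
\end{proof}

We now consider a solution in the class \eqref{class} on $[0,T]$, where $T\le T^*h^{-3}$, and make the a priori assumption
\begin{equation}\label{apriori}
\|(\sigma,u)(t)\|_3\le h,\qquad0\le t\le T.
\end{equation}

\begin{prop}\label{mainprop}
Under \eqref{init} and \eqref{apriori}, with $C$ independent of $h$ and $T$,
\[
\|(\sigma,u)\|+h\|(\sigma,u)\|_3\le C\delta\qquad\text{on }[0,T].
\]
\end{prop}

We assume \eqref{init} and \eqref{apriori} until this is proved. Functions in $W^{2,\infty}+H^2$ are multipliers of $H^k$ for $k\le2$. In that space $n^{\pm1}$ and $v$ are $O(1)$, while $\nabla n$ and $\nabla v$ are $O(h)$. Since $[D,\partial_j]=-\partial_jv\cdot\nabla$, we obtain
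\begin{equation}\label{comm}
\|\psi\nabla n\|_k+\|\psi\nabla v\|_k\le Ch\|\psi\|_k,\qquad\|[D,\nabla]\psi\|_k\le Ch\|\nabla\psi\|_k,\qquad k=0,1,2.
\end{equation}
Every commutator below is estimated by \eqref{comm}.

\subsection{$L^2$ estimates}

\begin{prop}\label{L2}
On $[0,T]$ we have $\|(\sigma,u)\|\le C\delta$.
\end{prop}

\begin{proof}
Define
\[
\mathcal H_1=\int n\Big(\frac{|u|^2}2+\theta\Psi(\sigma)\Big),\qquad
\mathcal H_2=\int\Big(\frac{|\nabla\phi|^2}{2h^2}+b\big(\phi\Psi'(\phi)-\Psi(\phi)\big)\Big).
\]
As $\sigma$ and $\phi$ are $O(h)$ in $L^\infty$, the sum $\mathcal H=\mathcal H_1+\mathcal H_2$ is comparable to $\|(\sigma,u,\phi,h^{-1}\nabla\phi)\|^2$.

By \eqref{mass}, $\frac d{dt}\int n\psi=\int nD\psi$. Since $n\Psi'(\sigma)=\rho_a(e^\sigma-1)$, we get
\[
\frac d{dt}\int n\Psi(\sigma)=\int(e^\sigma-1)\big(r_\rho-\dv(\rho_au)\big)=\int(e^\sigma-1)r_\rho+\int nu\cdot\nabla\sigma .
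\]
Multiply \eqref{mom} by $nu$, integrate, and add $\theta$ times this identity. The pressure terms cancel. Moreover $\int u\cdot Lu\le0$ by \eqref{form}, and $\|S\|\le Ch^3(\|(\sigma,u)\|+\delta)$ by \eqref{coef}. Therefore
\[
\mathcal H_1'\le\int nu\cdot\nabla\phi+Ch^3(\mathcal H+\delta^2).
\]
By the first form of \eqref{mass},
\[
\int nu\cdot\nabla\phi=\int\phi\,\partial_t\rho-\int\rho u_a\cdot\nabla\phi-\int\phi r_\rho .
\]
Insert \eqref{poi} and integrate by parts. There are no boundary terms, because $\phi$, $u_{a,3}$ and $u_a\cdot\nabla\phi$ vanish on $\partial\Omega$. The result is
\begin{align*}
\int nu\cdot\nabla\phi+\mathcal H_2'={}&h^{-2}\int\Big(\sum_{i,j}\partial_iu_{a,j}\,\partial_i\phi\,\partial_j\phi-\frac12|\nabla\phi|^2\dv u_a\Big)\\
&-\int\big(\partial_tb+\dv(bu_a)\big)\Psi(\phi)+\int\big(r_\phi u_a\cdot\nabla\phi-\phi(r_\rho+\partial_tr_\phi)\big).
\end{align*}
By \eqref{coef}, each of the three integrals on the right is at most $Ch^3(\mathcal H+\delta^2)$. Thus $\mathcal H'\le Ch^3(\mathcal H+\delta^2)$. We have $\mathcal H(0)\le C\delta^2$ by \eqref{init} and Lemma \ref{pot}, and $h^3T\le T^*$. Gronwall's inequality gives $\mathcal H\le C\delta^2$.
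\end{proof}

\subsection{Material derivative estimates}
With $e_3=(0,0,1)$, set
\[
w=Du,\qquad\eta=\curl u-h^3e_3\times u,\qquad V=\kappa\nabla\dv u-\mu\curl\eta,\qquad M_1=\|(\sigma,u,w)\|_1+\delta.
\]
By \eqref{bc}, $u$ is tangent and $\eta$ is normal. Since $v_3=0$ on $\partial\Omega$, the operator $D$ preserves both properties. We rewrite \eqref{mass} and \eqref{mom} as
\begin{equation}\label{sys}
D\sigma+\dv u=hf,\qquad Du+\theta\nabla\sigma-\frac hnV=hg,
\end{equation}
where
\[
hf=\frac{r_\rho-u\cdot\nabla\rho_a}{\rho_a},\qquad hg=\nabla\phi+S-\frac{\mu h^4}n\curl(e_3\times u).
\]
All we need to know about $f$ and $g$ is that
\begin{equation}\label{fg}
\|f\|_k+\|g\|_{k-1}\le C(\|(\sigma,u)\|_k+\delta)\quad(k=1,2,3),\qquad\|Dg\|\le CM_1.
\end{equation}
The first bound follows directly from \eqref{coef} and Lemma \ref{pot}. For the second, note that $D\sigma$, $\partial_t\sigma$ and $D\nabla u$ are $O(M_1)$ in $L^2$, and that $D(1/n)=(\dv v)/n$ is bounded. With \eqref{coef}, this handles the last two terms of $hg$. For the first term, Lemma \ref{pot} shows that $D\nabla\phi=\nabla\partial_t\phi+v\cdot\nabla\nabla\phi$ is $O(hM_1)$ in $L^2$.

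The next lemma will be applied to \eqref{sys} and to its material derivative.

\begin{lem}\label{energy}
Let $q\in L^2H^2\cap H^1H^1$, let $z\in L^2H^2\cap H^1L^2$ be tangent, and let $\xi\in L^2H^1$ be normal. Put $Y=\kappa\nabla\dv z-\mu\curl\xi$, and suppose that
\begin{equation}\label{lin}
Dq+\dv z=hf_1,\qquad Dz+\theta\nabla q-\frac hnY=hf_2,\qquad\xi=\curl z+hf_3,
\end{equation}
with $Df_3\in L^2L^2$. Then $E[q,z,\xi]=\theta\kappa\|\nabla q\|^2+\kappa\|\dv z\|^2+\mu\|\xi\|^2$ satisfies
\[
E'+ch\|z\|_2^2\le Ch\big(\|(q,z,f_1,f_3)\|_1^2+\|(f_2,Df_3)\|^2\big).
\]
\end{lem}

\begin{proof}
Multiply the second equation by $-Y$ and integrate. Since $Dz$ is tangent, \eqref{ibp} and the first equation give
\begin{align*}
-\int Dz\cdot Y&=\kappa\int\dv z\,\dv Dz+\mu\int\xi\cdot\curl Dz,\\
-\theta\int\nabla q\cdot Y&=-\theta\kappa\int\nabla q\cdot\nabla\dv z=\theta\kappa\int\nabla q\cdot\nabla(Dq-hf_1).
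\end{align*}
Commute $D$ with $\dv$, $\curl$ and $\nabla$. Then use $D\curl z=D\xi-hDf_3$ and the identity $2\int\psi D\psi=\frac d{dt}\|\psi\|^2-\int\psi^2\dv v$. By \eqref{comm} we obtain
\[
\frac12E'+h\int\frac{|Y|^2}n\le h\|f_2\|\|Y\|+Ch\|(\nabla q,\nabla z,\xi,\nabla f_1,Df_3)\|^2 .
\]
Young's inequality and Lemma \ref{hodge}(iii) with $k=0$ give the claim.

At the stated regularity, only the part $\partial_tz$ of $Dz$ needs justification. Its contribution is the identity
\[
-\int\partial_tz\cdot Y=\frac12\frac d{dt}\big(\kappa\|\dv z\|^2+\mu\|\xi\|^2\big)-\mu h\int\xi\cdot\partial_tf_3 .
\]
This follows by mollifying $(z,\xi,f_3)$ in time, which preserves the boundary conditions and the last relation in \eqref{lin}.
\end{proof}

\begin{prop}\label{mat}
The energies $E_0=E[\sigma,u,\eta]$ and $E_1=E[-\dv u,w,D\eta]$ satisfy
\begin{gather}
E_0'+ch\|u\|_2^2\le ChM_1^2,\qquad E_1'+ch\|w\|_2^2\le Ch(\|u\|_2^2+M_1^2),\label{E01}\\
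c\|\nabla(\sigma,u,w)\|^2-Ch^2M_1^2\le E_0+E_1\le C(\|u\|_2^2+M_1^2).\label{equiv}
\end{gather}
\end{prop}

\begin{proof}
For $E_0$, apply Lemma \ref{energy} to \eqref{sys}, with $(f_1,f_2,f_3)=(f,g,-h^2e_3\times u)$, and use \eqref{fg}.

For $E_1$, take $(q,z,\xi)=(-\dv u,w,D\eta)$. Apply $D$ to the second equation of \eqref{sys}, and use $D\sigma=q+hf$. We find that \eqref{lin} holds with
\begin{gather*}
hf_1=-[D,\dv]u,\qquad hf_3=[D,\curl]u-h^3e_3\times w,\\
f_2=Dg-\theta\nabla f-\frac\theta h[D,\nabla]\sigma+\frac1n\big(V\dv v+DV-Y\big),
\end{gather*}
where
\[
DV-Y=\kappa[D,\nabla]\dv u+\kappa\nabla[D,\dv]u-\mu[D,\curl]\eta .
\]
By \eqref{comm} and \eqref{fg},
\[
\|(q,z,f_1,f_3)\|_1+\|f_2\|\le C(\|u\|_2+M_1).
\]
The second equation of \eqref{lin} then gives $\|Dw\|\le C(h\|w\|_2+\|u\|_2+M_1)$. Next, $[D,\curl]u$ is a sum of products $\partial u_a\,\partial u$ and $\partial u\,\partial u$. The functions $\nabla u_a$, $D\nabla u_a$, $\nabla u$ are $O(h)$ in $L^\infty$, and $\nabla u$, $D\nabla u$ are $O(M_1)$ in $L^2$. Hence
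\[
\|Df_3\|\le CM_1+h^2\|Dw\|\le C(h^3\|w\|_2+\|u\|_2+M_1).
\]
Lemma \ref{energy} now gives the second inequality in \eqref{E01}, after the term $Ch^7\|w\|_2^2$ is absorbed on the left.

Finally, $\eta-\curl u$ and $D\eta-\curl w$ are $O(hM_1)$ in $L^2$. So \eqref{equiv} follows from Lemma \ref{hodge}(i).
\end{proof}

\subsection{Spatial derivative estimates}
The remaining derivatives of $u$ and $\sigma$ are controlled by $w$.

\begin{prop}\label{space}
For $k=2,3$,
\begin{align}
h\|u\|_k&\le C(\|w\|_{k-2}+\|\sigma\|_{k-1}+\delta),\label{ell}\\
h\frac d{dt}\|\sigma\|_k^2+c\|\sigma\|_k^2&\le C(\|w\|_{k-1}^2+\delta^2).\label{den}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{hodge}(iii), \eqref{sys} and \eqref{fg},
\[
h\|u\|_k\le Ch(\|V\|_{k-2}+\|u\|_{k-1})\le C(\|w\|_{k-2}+\|\sigma\|_{k-1}+h\|u\|_{k-1}+\delta).
\]
Interpolating $\|u\|_{k-1}$ between $\|u\|_k$ and $\|u\|\le C\delta$ gives \eqref{ell}.

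In terms of the effective viscous flux $F=\theta n\sigma-\kappa h\dv u$, system \eqref{sys} reads
\begin{equation}\label{flux}
\kappa hD\sigma+\theta n\sigma=F+\kappa h^2f,\qquad\nabla F+\mu h\curl\eta=n(hg-w)+\theta\sigma\nabla n.
\end{equation}
Apply Lemma \ref{hodge}(ii) to the second equation. Since $\|F\|\le C(\delta+h\|u\|_1)$, we get from \eqref{comm} and \eqref{fg} that
\[
\|F+\kappa h^2f\|_k\le C\big(\|w\|_{k-1}+h\|(\sigma,u)\|_k+\delta\big).
\]
Now take the $H^k$ energy estimate for the transport equation in \eqref{flux}. There is no boundary term, since $v$ is tangent. By \eqref{comm}, the commutators $[\partial^\alpha,D]\sigma$ and $[\partial^\alpha,n]\sigma$ are $O(h\|\sigma\|_k)$ in $L^2$ for $|\alpha|\le k$, so the damping term $\theta n\sigma$ absorbs them. Thus
\[
h\frac d{dt}\|\sigma\|_k^2+c\|\sigma\|_k^2\le C(\|w\|_{k-1}^2+h^2\|u\|_k^2+\delta^2).
\]
Insert \eqref{ell}, and interpolate $\|\sigma\|_{k-1}$ between $\|\sigma\|_k$ and $\|\sigma\|\le C\delta$. This proves \eqref{den}.
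\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Set
\[
\mathcal E=A^2E_0+AE_1+h^2\|\sigma\|_3^2,\qquad M_0=\|(\sigma,u,w)\|+\delta,\qquad M_2=\|\sigma\|_3+\|(u,w)\|_2+\delta.
\]
Fix $A$ large, independently of $h$. Then \eqref{E01}, \eqref{equiv} and \eqref{den} with $k=3$ give
\begin{equation}\label{predamp}
\mathcal E'+chM_2^2\le ChM_1^2,\qquad\mathcal E\le CM_2^2.
\end{equation}
To estimate $M_1$ by interpolation we need a bound on $\|w\|$. Multiply the second equation of \eqref{sys} by the tangent field $w$ and integrate by parts:
\[
\|w\|^2=\int(\theta\sigma\dv w+hg\cdot w)-h\int\Big(\kappa\dv u\,\dv\frac wn+\mu\,\eta\cdot\curl\frac wn\Big).
\]
With Proposition \ref{L2}, this yields
\begin{equation}\label{M0}
M_0^2\le C(\delta+hM_1)M_1.
\end{equation}
Consequently
\[
M_1^2\le CM_0M_2\le C\big(\delta^{1/2}M_2^{3/2}+h^{1/2}M_2^2\big).
\]
By Young's inequality, \eqref{predamp} becomes the damping estimate
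\[
\mathcal E'+ch\,\mathcal E\le Ch\delta^2 .
\]
At $t=0$, \eqref{init}, \eqref{sys} and \eqref{fg} give $\|w\|_1\le C\delta$, so $\mathcal E(0)\le C\delta^2$ by \eqref{equiv}. Hence $\mathcal E\le C\delta^2$ on $[0,T]$. In particular $h\|\sigma\|_3\le C\delta$.

By \eqref{equiv} and \eqref{M0}, $M_1^2\le C(\delta^2+\delta M_1+hM_1^2)$, and so $\|w\|_1\le M_1\le C\delta$. Then \eqref{den} with $k=2$ and \eqref{init} give $\|\sigma\|_2\le C\delta$. Finally, \eqref{ell} with $k=3$ gives $h\|u\|_3\le C\delta$.
\end{proof}

\noindent{\bf Proof of the main theorem.}
Since $\delta\le h^{7/2}$, the initial data satisfy \eqref{apriori} strictly, and Lemma \ref{local} gives a local solution. As long as \eqref{apriori} holds, Proposition \ref{mainprop} improves it to
\[
\|(\sigma,u)\|_3\le C\delta/h\le Ch^{5/2}\le h/2.
\]
By continuity, this bound holds as long as the solution exists. The values of a solution in the class \eqref{class} are compatible at every time, and the step $\tau$ in Lemma \ref{local} depends only on $h$. Hence the solution extends to $[0,T^*h^{-3}]$, and the last statement of that lemma shows that it is unique. Proposition \ref{mainprop} and Lemma \ref{pot} give
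\[
\|(\rho,u,\phi,h^{-1}\nabla\phi)\|\le C\delta,\qquad\|(\rho,u,\phi,h^{-1}\nabla\phi)\|_3\le C\delta/h .
\]
In the original variables, $h^{-1}\nabla\phi$ becomes $\epsilon\nabla\phi$, and the $L^2$ norm of a derivative of order $k$ is multiplied by $h^{9/2-3k}$. Since $h^{9/2}\delta=\epsilon^K$, the two bounds become $C\epsilon^K$ and $C\epsilon^Kh^{-10}=C\epsilon^{K-5}$. This is \eqref{goal}.\qed

\end{document}
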